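\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\bq}{\mathbf Q}
\newcommand{\by}{\overline Y}
\newcommand{\ba}{\overline A}
\newcommand{\hb}{\hat b}
\newcommand{\cn}{\mathcal N}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\T}{\mathrm T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of LAN for fractional SDEs]
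{A short proof of the LAN property for stochastic differential equations
with additive fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Nualart and Tindel proved local asymptotic normality, at rate $\sqrt\tau$,
for the drift parameter of a dissipative equation with additive fractional noise
of index $H>1/2$, observed on $[0,\tau]$. We give a short proof of their theorem
under weaker smoothness assumptions. By dominated convergence, the integrand of
the exact likelihood is close in mean square to a stationary process. One
application of Birkhoff's theorem then gives the Fisher information, and there is
no Taylor remainder to estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $H\in(1/2,1)$, and let $B=(B_t)_{t\in\R}$ be a fractional Brownian motion
(fBm) in $\R^d$ with Hurst parameter $H$. Its coordinates are independent
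continuous centered Gaussian processes which vanish at time $0$ and satisfy
$\be[|B^i_t-B^i_s|^2]=|t-s|^{2H}$. We study the equation
\begin{equation}\label{eq:sde}
Y_t=y_0+\int_0^t b(Y_s;\theta)\,ds+\sigma B_t,\qquad t\ge0 .
\end{equation}
The point $y_0\in\R^d$, the $d\times d$ matrix $\sigma$ and the function $b$ are
given. The parameter $\theta\in\Theta\subset\R^q$ has to be inferred from the path
of $Y$ on $[0,\tau]$, for large $\tau$.

Much of the work on this problem concerns drifts which are linear in $\theta$; see
\cite{BK,HN,KL} for the fractional Ornstein-Uhlenbeck process and \cite{TV} for
drifts $\theta\,b(x)$. For general drifts a least squares procedure is studied in
\cite{NT}, and the Local Asymptotic Normality (LAN) property is the main theorem of
Liu, Nualart and Tindel \cite{LNT}. The purpose of this note is to give a simpler
proof of that theorem. We work under the following conditions.

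\begin{hypothesis}\label{hyp}
The matrix $\sigma$ is invertible, and $b:\R^d\times\Theta\to\R^d$ is continuously
differentiable in $\theta$, with Jacobian matrix $\hb=\partial_\theta b$. There are
constants $\alpha,L>0$ such that, for all $x,y\in\R^d$ and $\theta\in\Theta$:

\noindent\emph{(i)}
$\langle b(x;\theta)-b(y;\theta),\,x-y\rangle\le-\alpha|x-y|^2$;

\noindent\emph{(ii)}
$|b(x;\theta)-b(y;\theta)|+|\hb(x;\theta)-\hb(y;\theta)|\le L|x-y|$.
\end{hypothesis}

These conditions follow from the standing hypotheses of \cite{LNT}. We do not need
the second derivatives in $x$, the Lipschitz continuity of $\hb$ in $\theta$, or the
boundedness of $\Theta$, which are also assumed there.

By (ii), Picard iteration gives a unique solution of \eqref{eq:sde}, which depends
continuously on the driving path. Let $\bp^\tau_\theta$ be its law on
$\mathcal C([0,\tau];\R^d)$. This law is carried by the $\lambda$-H\"older paths for
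each $\lambda<H$, so one may equally regard it as a law on that smaller space.
Lemma~\ref{lem:Y} below constructs a stationary process $\by$ such that
$Y_t-\by_t\to0$ in probability as $t\to\infty$. This property determines the
finite-dimensional laws of $\by$, so they agree with those of the ergodic limit
used in \cite{LNT}.

\begin{definition}
The model is LAN at $\theta$, with rate $\sqrt\tau$ and positive definite
information matrix $\Sigma(\theta)$, if the convergence \eqref{eq:lan} below holds
for every $u\in\R^q$.
\end{definition}

LAN is the assumption behind the asymptotic minimax lower bound for estimators of
$\theta$, see \cite[Theorem II.12.1]{IH}. Here is the result we prove.

\begin{theorem}[{\cite[Theorem 1.7]{LNT}}]\label{thm:lan}
Suppose that Hypothesis \ref{hyp} holds. Let $\theta\in\Theta$ and $u\in\R^q$ be such
that $\theta_\tau:=\theta+u/\sqrt\tau$ lies in $\Theta$ for all large $\tau$. Then,
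under $\bp^\tau_\theta$ and as $\tau\to\infty$,
\begin{equation}\label{eq:lan}
\log\frac{d\bp^\tau_{\theta_\tau}}{d\bp^\tau_\theta}
\ \xrightarrow{\ \mathcal L\ }\
u^\T\cn(0,\Sigma(\theta))-\frac12\,u^\T\Sigma(\theta)u .
\end{equation}
Here, with $F=\sigma^{-1}\hb(\cdot\,;\theta)$ and
$C_H=[\sin(\pi H)\,\Gamma(1/2-H)^2\,\Gamma(2H+1)]^{-1}$,
\begin{equation}\label{eq:Sigma}
\Sigma(\theta)=C_H\int_{\R_+^2}
\frac{\be\big[(F(\by_0)-F(\by_{r_1}))^\T(F(\by_0)-F(\by_{r_2}))\big]}
{r_1^{H+1/2}\,r_2^{H+1/2}}\,dr_1dr_2 .
\end{equation}
\end{theorem}

The condition on $\theta_\tau$ only ensures that the likelihood ratio is defined.
As in \cite{LNT}, the theorem does not claim that $\Sigma(\theta)$ is invertible, and
our proof covers the degenerate case too.

The general scheme, namely Girsanov's theorem followed by an ergodic theorem and a
martingale central limit theorem, is the classical one for ergodic diffusions
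\cite{Ku}. In the fractional case the work lies in finding the limit of the
quadratic term of the log-likelihood. The proof in \cite{LNT}, the only one we know
for this theorem, writes that term as a singular double integral of time averages.
It uses pathwise bounds from Garsia's lemma, convergence to $\by$ in H\"older norm,
an ergodic theorem for functionals of H\"older paths, and a truncation of the double
integral. Three further terms, coming from a Taylor expansion in $\theta$, are then
shown to vanish. For $d=1$ and $H\in(1/4,1/2)$, Chiba \cite{Ch} controls the
quadratic term by Malliavin calculus; see also \cite{CT} for the Ornstein-Uhlenbeck
process with $H<1/2$.

Our argument rests on two observations. First, the singular integral can be
computed \emph{before} averaging in time. The fractional derivative of $F(\by)$ is a
square integrable stationary process, so Birkhoff's theorem applies to it directly.
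Second, the functions $\sqrt\tau\,(b(\cdot\,;\theta_\tau)-b(\cdot\,;\theta))$ are
uniformly Lipschitz and converge pointwise. Hence a single dominated convergence
argument replaces them by their limit and, at the same time, replaces $Y$ by $\by$.
All the estimates are moment bounds for $Y$ at one or two times.

Several ingredients are borrowed. The Volterra form of Girsanov's theorem comes from
\cite{DU,NVV,NO}, and was used for likelihoods in \cite{KL,TV,Ch}. A splitting of
the integrand into a convolution and a correction, similar to \eqref{eq:split}
below, appears in \cite{Ch} for $H<1/2$. The pullback construction of $\by$ is that
of \cite{GKN}, and we carry it out by the usual backward iteration \cite{DF}. No
result of \cite{LNT} is used.

Section \ref{sec:aux} contains the moment bounds and the likelihood formula.
Theorem \ref{thm:lan} is proved in Section \ref{sec:proof}, and Section
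\ref{sec:ou} illustrates it with two linear drifts.

\begin{notation}
We set $\nu=H-1/2\in(0,1/2)$ and $\rho(r)=\min\{r^H,1\}$, so that
\begin{equation}\label{eq:rho}
\int_0^\infty\frac{\rho(r)}{r^{1+\nu}}\,dr=2+\frac1\nu<\infty .
\end{equation}
For a random vector $X$, let $\|X\|_p$ be its $L^p$ norm and let
$\|X\|_*=\sup_{p\ge2}p^{-1/2}\|X\|_p$. The norm $\|\cdot\|_*$ is complete and
satisfies Minkowski's integral inequality, and $\|X\|_2\le\sqrt2\,\|X\|_*$. For
$f:\R^d\to\R^d$, the sum of $|f(0)|$ and the Lipschitz constant of $f$ is denoted by
$|f|_\lip$. The symbol $\lesssim$ hides a constant which depends only on
$H,d,b,\sigma,y_0,\theta$ and $u$. From now on Hypothesis \ref{hyp} is in force and
$Y$ is the solution with parameter $\theta$.
\end{notation}

\section{Auxiliary results}\label{sec:aux}

\subsection{Standard facts on fBm}
We take $B$ to be the canonical process on the space $\Omega$ of continuous paths
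$\R\to\R^d$ vanishing at $0$, and call $\bp$ its law. Gaussian moments give
$\|B_t-B_s\|_*\lesssim|t-s|^H$. The shifts $S_t\omega=\omega(t+\cdot)-\omega(t)$
preserve $\bp$ and form an ergodic flow \cite{GS}. (They are mixing, since the
covariance of two increments tends to $0$ as they move apart.) Birkhoff's theorem
thus gives, for every $G\in L^1(\Omega)$,
\begin{equation}\label{eq:birkhoff}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau G\circ S_t\,dt=\be[G]\qquad\text{a.s.}
\end{equation}

Next we recall the Volterra representation of $B$. Put
$\kappa=(\Gamma(2H+1)\sin(\pi H))^{1/2}$ and
\[
K(t,s)=\frac{\kappa}{\Gamma(\nu)}\int_s^t\Big(\frac vs\Big)^{\nu}(v-s)^{\nu-1}dv,
\qquad
[D^\nu g]_t=\frac1{\Gamma(1-\nu)}\Big(\frac{g_t}{t^\nu}
+\nu\int_0^t\frac{g_t-g_{t-r}}{r^{1+\nu}}\,dr\Big).
\]
By the reflection formula, $\kappa/\Gamma(\nu)$ is the usual normalizing constant
$[H(2H-1)/\mathrm B(2-2H,\nu)]^{1/2}$ of \cite[Section 5.1.3]{Nu}.

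\begin{proposition}[\cite{DU,NVV,NO,Nu}]\label{prop:volterra}
\emph{(i)} There is a $d$-dimensional Brownian motion $(W_t)_{t\ge0}$, with the same
completed filtration as $(B_t)_{t\ge0}$, such that $B_t=\int_0^tK(t,s)\,dW_s$ for
$t\ge0$.

\noindent\emph{(ii)} Let $h:[0,\tau]\to\R^d$ be H\"older continuous with an exponent
larger than $\nu$, and set $g_s=s^{-\nu}h_s$. Then
$\psi_t=\kappa^{-1}t^\nu[D^\nu g]_t$ belongs to $L^2([0,\tau])$, and
$\int_0^tK(t,s)\psi_s\,ds=\int_0^th_s\,ds$ for $t\le\tau$.
\end{proposition}

After Fubini's theorem, the identity in (ii) is the classical fact that fractional
integration of order $\nu$ inverts $D^\nu$, see \cite[\S13]{SKM}.

We rewrite $\psi$ in a more convenient form. Since
$\Gamma(1-\nu)=-\nu\,\Gamma(1/2-H)$, we have
$\nu/(\kappa\,\Gamma(1-\nu))=\sqrt{C_H}$. Therefore
\begin{align}
\frac{\psi_t}{\sqrt{C_H}}
&=\frac{h_t}{\nu t^\nu}+\int_0^t\frac{h_t-(1-r/t)^{-\nu}h_{t-r}}{r^{1+\nu}}\,dr\notag\\
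&=\int_0^t\frac{h_t-h_{t-r}}{r^{1+\nu}}\,dr
+\frac1{t^\nu}\Big(\frac{h_t}\nu-\int_0^1h_{ts}\,m(s)\,ds\Big),\label{eq:split}
\end{align}
where we substituted $t-r=ts$ in the last integral and set
$m(s)=(s^{-\nu}-1)(1-s)^{-1-\nu}$. The function $m$ is integrable on $(0,1)$, being
of order $s^{-\nu}$ near $0$ and $(1-s)^{-\nu}$ near $1$.

\subsection{Moments and stationary limit of the solution}
The next lemma contains everything we need to know about equation \eqref{eq:sde}.

\begin{lemma}\label{lem:Y}
There is a stationary process of the form $\by_t=\by_0\circ S_t$, $t\in\R$, such
that for $0\le r\le t$,
\[
\|Y_t\|_*\lesssim1,\qquad
\|Y_t-Y_{t-r}\|_*\lesssim\rho(r),\qquad
\|Y_t-\by_t\|_*\lesssim e^{-\alpha t}.
\]
The first two bounds also hold for $\by$, for all $t\in\R$ and $r\ge0$.
\end{lemma}

\begin{proof}
For $s\in\R$, let $Y^s$ be the solution started from $y_0$ at time $s$:
\begin{equation}\label{eq:Ys}
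Y^s_t=y_0+\int_s^tb(Y^s_v;\theta)\,dv+\sigma(B_t-B_s),\qquad t\ge s .
\end{equation}
Then $Y=Y^0$ and $Y^s_t=Y^{s-t}_0\circ S_t$. For $0\le t-s\le1$, Gronwall's lemma
gives
\[
|Y^s_t-y_0|\lesssim1+|B_t-B_s|+\int_s^t|B_v-B_s|\,dv,
\qquad\text{whence}\quad\|Y^s_t-y_0\|_*\lesssim1 .
\]
If $s'\le s$, the difference $Y^{s'}-Y^s$ is $\mathcal C^1$ on $[s,\infty)$.
Differentiating its squared norm and using Hypothesis \ref{hyp}(i), we get
$|Y^{s'}_t-Y^s_t|\le e^{-\alpha(t-s)}|Y^{s'}_s-y_0|$. Hence
\begin{equation}\label{eq:cauchy}
\|Y^{s'}_t-Y^s_t\|_*\lesssim e^{-\alpha(t-s)},\qquad s'\le s\le t,
\end{equation}
at first when $s-s'\le1$. The general case follows by passing through the starting
times $s,s-1,s-2,\dots,s'$ and summing a geometric series.

Taking $s=t$ in \eqref{eq:cauchy} shows that $\|Y^{s'}_t\|_*\lesssim1$ for all
$s'\le t$. Together with \eqref{eq:Ys}, this yields
$\|Y^s_t-Y^s_{t-r}\|_*\lesssim\min\{r+r^H,1\}\lesssim\rho(r)$ for $s\le t-r\le t$.
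Finally, \eqref{eq:cauchy} shows that $Y^s_t$ converges in $\|\cdot\|_*$ as
$s\to-\infty$. If $\by_0$ is a Borel version of the limit for $t=0$, the limit at
time $t$ is $\by_0\circ S_t$, and all the bounds pass to the limit.
\end{proof}

\subsection{The likelihood ratio}
Let $f:\R^d\to\R^d$ be Lipschitz. Since $Y-\sigma B$ is $\mathcal C^1$, the path
$h=f(Y)$ is a.s.\ locally H\"older of every order less than $H$. Denote by $A_tf$
the corresponding function $\psi_t$ of Proposition \ref{prop:volterra}(ii). It is
adapted, continuous in $t>0$, and linear in $f$. By \eqref{eq:split} and
Lemma~\ref{lem:Y},
\begin{equation}\label{eq:A}
A_tf=\sqrt{C_H}\int_0^t\frac{f(Y_t)-f(Y_{t-r})}{r^{1+\nu}}\,dr+R_tf,
\qquad\text{with}\quad\|R_tf\|_*\lesssim|f|_\lip\,t^{-\nu}.
\end{equation}
Its stationary counterpart is
\begin{equation}\label{eq:Abar}
\ba_tf=\sqrt{C_H}\int_0^\infty\frac{f(\by_t)-f(\by_{t-r})}{r^{1+\nu}}\,dr
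=(\ba_0f)\circ S_t .
\end{equation}
Minkowski's inequality, Lemma \ref{lem:Y} and \eqref{eq:rho} show that this integral
converges absolutely a.s., and that
\begin{equation}\label{eq:bound}
\|A_tf\|_*\lesssim|f|_\lip\,(1+t^{-\nu}),\qquad\|\ba_tf\|_*\lesssim|f|_\lip .
\end{equation}

\begin{proposition}\label{prop:lik}
Let $\theta'\in\Theta$ and $f=\sigma^{-1}(b(\cdot\,;\theta')-b(\cdot\,;\theta))$. The
laws $\bp^\tau_{\theta'}$ and $\bp^\tau_\theta$ are equivalent, and a.s.
\begin{equation}\label{eq:lik}
\log\frac{d\bp^\tau_{\theta'}}{d\bp^\tau_\theta}(Y)
=\int_0^\tau\langle A_tf,dW_t\rangle-\frac12\int_0^\tau|A_tf|^2dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be the exponential of the right-hand side. By \eqref{eq:bound} and $2\nu<1$,
we can cut $[0,\tau]$ into finitely many intervals $I$ such that
$\eta_I:=\int_I\|A_tf\|_*^2\,dt<1/e$. For each integer $n\ge1$, Minkowski's inequality
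gives $\|\frac12\int_I|A_tf|^2dt\|_n\le n\eta_I$, so
\[
\be\Big[\exp\Big(\frac12\int_I|A_tf|^2dt\Big)\Big]
\le1+\sum_{n\ge1}\frac{(n\eta_I)^n}{n!}\le\sum_{n\ge0}(e\eta_I)^n<\infty .
\]
Novikov's condition on each interval of a partition implies $\be[Z]=1$
\cite[Corollary 3.5.14]{KS}. By Girsanov's theorem,
$\widetilde W_t=W_t-\int_0^tA_sf\,ds$ is a Brownian motion on $[0,\tau]$ under
$\bq=Z\cdot\bp$. By Proposition \ref{prop:volterra}, the process
\[
\widetilde B_t:=B_t-\int_0^tf(Y_s)\,ds=\int_0^tK(t,s)\,d\widetilde W_s
\]
is then a fBm on $[0,\tau]$ under $\bq$. Since
$Y_t=y_0+\int_0^tb(Y_s;\theta')\,ds+\sigma\widetilde B_t$, the law of $Y|_{[0,\tau]}$
under $\bq$ is $\bp^\tau_{\theta'}$. Moreover $Z$ is positive, and it is a.s.\ a
function of $B|_{[0,\tau]}$, hence of $Y|_{[0,\tau]}$ by \eqref{eq:sde}. It is
therefore the required density.
\end{proof}

\section{Proof of Theorem \ref{thm:lan}}\label{sec:proof}

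\noindent
{\it Step 1: the log-likelihood.}
For large $\tau$ the segment $[\theta,\theta_\tau]$ lies in $\Theta$, since it consists
of $\theta$ and the points $\theta_{\tau'}$ with $\tau'\ge\tau$. Set
$f=\sigma^{-1}\hb(\cdot\,;\theta)u$ and
\[
f_\tau=\sqrt\tau\,\sigma^{-1}\big(b(\cdot\,;\theta_\tau)-b(\cdot\,;\theta)\big)
=\int_0^1\sigma^{-1}\hb\big(\cdot\,;\theta+su/\sqrt\tau\big)u\,ds .
\]
Hypothesis \ref{hyp} shows that
\begin{equation}\label{eq:ftau}
f_\tau\to f\ \text{ pointwise},\qquad\text{and}\qquad
|f_\tau|_\lip\lesssim1\ \text{ for large }\tau .
\end{equation}
By Proposition \ref{prop:lik}, the left-hand side of \eqref{eq:lan} is exactly
$M_\tau-\frac12V_\tau$, where
\[
M_\tau=\frac1{\sqrt\tau}\int_0^\tau\langle A_tf_\tau,dW_t\rangle,\qquad
V_\tau=\frac1\tau\int_0^\tau|A_tf_\tau|^2dt .
\]

\medskip\noindent
{\it Step 2: stationary approximation.}
Using only \eqref{eq:ftau}, we prove that
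\begin{equation}\label{eq:key}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\|A_tf_\tau-\ba_tf\|_2^2\,dt=0 .
\end{equation}
Since $|f_\tau(x)|\lesssim1+|x|$, dominated convergence gives
$\varepsilon_\tau:=\|f_\tau(\by_0)-f(\by_0)\|_2\to0$. Put $E_t=f_\tau(Y_t)-f(\by_t)$.
Lemma \ref{lem:Y} and the stationarity of $\by$ yield, for $0\le r\le t$,
\[
\|E_t\|_2\lesssim e^{-\alpha t}+\varepsilon_\tau,\qquad
\|E_t-E_{t-r}\|_2\lesssim\rho(r).
\]
Now subtract \eqref{eq:Abar} from \eqref{eq:A}. The term $R_tf_\tau$ and the part
$r>t$ of \eqref{eq:Abar} both have $L^2$ norm $\lesssim t^{-\nu}$. What remains is
$\sqrt{C_H}\int_0^t(E_t-E_{t-r})\,r^{-1-\nu}dr$. By Minkowski's inequality,
\[
\|A_tf_\tau-\ba_tf\|_2\lesssim t^{-\nu}+\delta(t,\tau),\qquad
\delta(t,\tau):=\int_0^t
\frac{\min\{\rho(r),\,e^{-\alpha(t-r)}+\varepsilon_\tau\}}{r^{1+\nu}}\,dr .
\]
By \eqref{eq:rho}, the function $\delta$ is bounded, and dominated convergence shows
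that $\delta(t,\tau)\to0$ when $t$ and $\tau$ both tend to infinity. The average in
\eqref{eq:key} is therefore
\[
\lesssim\frac{\tau^{-2\nu}}{1-2\nu}+\int_0^1\delta(s\tau,\tau)^2\,ds\longrightarrow0 .
\]

\medskip\noindent
{\it Step 3: the information matrix.}
Let $\overline V_\tau=\tau^{-1}\int_0^\tau|\ba_tf|^2dt$ and $v=\be[|\ba_0f|^2]$, which
is finite by \eqref{eq:bound}. Applying \eqref{eq:birkhoff} to $G=|\ba_0f|^2$, we get
$\overline V_\tau\to v$ a.s. The triangle inequality in $L^2([0,\tau],dt/\tau)$ and
\eqref{eq:key} give $V_\tau^{1/2}-\overline V_\tau^{\,1/2}\to0$ in $L^2(\Omega)$. Hence
$V_\tau\to v$ in probability.

To identify $v$, write $X_r=f(\by_r)=F(\by_r)u$. By Fubini's theorem,
\[
v=C_H\int_{\R_+^2}
\frac{\be[\langle X_0-X_{-r_1},\,X_0-X_{-r_2}\rangle]}{(r_1r_2)^{H+1/2}}\,dr_1dr_2 .
\]
This integral and \eqref{eq:Sigma} converge absolutely, because their numerators are
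bounded by a multiple of $\rho(r_1)\rho(r_2)$. By stationarity, the function
$\gamma(r)=\be[|X_r-X_0|^2]$ is even and
\[
2\,\be[\langle X_0-X_{r_1},X_0-X_{r_2}\rangle]
=\gamma(r_1)+\gamma(r_2)-\gamma(r_1-r_2),\qquad r_1,r_2\in\R .
\]
So we may replace $(-r_1,-r_2)$ by $(r_1,r_2)$ in the numerator, which gives
$v=u^\T\Sigma(\theta)u$.

\medskip\noindent
{\it Step 4: conclusion.}
By the Dambis-Dubins-Schwarz theorem \cite[Theorem V.1.7]{RY}, we can write
$M_\tau=\beta^\tau(V_\tau)$ for a real Brownian motion $\beta^\tau$ on an extension
of the probability space. For $\varepsilon,\eta>0$,
\[
\bp\big(|M_\tau-\beta^\tau(v)|>\varepsilon\big)\le\bp\big(|V_\tau-v|>\eta\big)
+\bp\Big(\sup_{s\ge0,\,|s-v|\le\eta}|\beta^\tau(s)-\beta^\tau(v)|>\varepsilon\Big).
\]
The first term on the right tends to $0$ as $\tau\to\infty$, by Step 3. The second
does not depend on $\tau$ and tends to $0$ with $\eta$. Thus $M_\tau$ converges in law
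to $\cn(0,v)$, and $M_\tau-\frac12V_\tau$ converges in law to $\cn(0,v)-\frac12v$. This
is \eqref{eq:lan}. \qed

\begin{remark}
The proof also gives the usual expansion of the log-likelihood,
\[
M_\tau-\tfrac12V_\tau=u^\T\Delta_\tau-\tfrac12u^\T\Sigma(\theta)u+o_{\bp}(1),
\qquad\Delta_\tau=\frac1{\sqrt\tau}\int_0^\tau(A_tF)^\T dW_t,
\]
where $A_t$ acts on each column of $F$. Indeed, Step 2 applied to the family
$f_\tau-f$, whose limit is $0$, shows by It\^o's isometry that
$M_\tau-u^\T\Delta_\tau\to0$ in $L^2$. Steps 2--4 applied to the constant families
$Fu$, $u\in\R^q$, show that $\Delta_\tau$ converges in law to $\cn(0,\Sigma(\theta))$.
\end{remark}

\section{The Ornstein-Uhlenbeck case}\label{sec:ou}

We end with two examples, which play no role in the proof. In both, $d=q=1$ and
$\sigma=1$.

\subsection{Unknown rate of mean reversion}
Let $b(x;\theta)=-\theta x$, with $\Theta$ a compact interval of $(0,\infty)$. Then
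$\by$ has spectral density
$\frac{\kappa^2}{2\pi}|\xi|^{1-2H}(\theta^2+\xi^2)^{-1}$, see \cite{CKM}. The process
$\ba_tF$ is obtained from $-\by$ by the linear filter with transfer function
\[
\sqrt{C_H}\int_0^\infty\frac{1-e^{-ir\xi}}{r^{1+\nu}}\,dr=\kappa^{-1}(i\xi)^\nu .
\]
By Step 3 we obtain
\[
\Sigma(\theta)=\be[|\ba_0F|^2]
=\frac1{2\pi}\int_\R\frac{d\xi}{\theta^2+\xi^2}=\frac1{2\theta},
\]
in agreement with \cite[Proposition 4.1]{LNT}.

\subsection{Unknown level}
Let $b(x;\theta)=\theta-x$. Here $F$ is constant, so $\Sigma(\theta)=0$. In
\eqref{eq:lik} we have $f\equiv\theta'-\theta$, and $A_tf=R_tf$ is a nonzero multiple
of $(\theta'-\theta)\,t^{-\nu}$.

This example explains why we use the Volterra representation on $[0,\tau]$. Step 1
of the proof in the arXiv version of \cite{LNT} expresses the likelihood through the
Mandelbrot-Van Ness representation and a fractional derivative on the whole line,
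with $Y$ extended by $y_0$ to negative times. That derivative vanishes on constants,
so the resulting ratio equals $1$ in this example, although
$\bp^\tau_{\theta'}\ne\bp^\tau_\theta$ for $\theta'\ne\theta$. That formula is thus
not exact for finite $\tau$. As the proof above shows, the statement of the theorem
is unaffected.

\end{document}
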